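\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\etal}{\emph{et al.}}

\title{Computing Approximate Rectangle Discrepancy by Pruning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take $m$ red and blue points in the plane, and score each axis-aligned rectangle by the gap between the fractions of the two colors that it contains. Matheny and Phillips showed that a rectangle scoring within $\eps$ of the best can be found, with probability $1-\delta$, in $O(m+\frac1{\eps^2}\log\log\frac1\eps\log\frac1\delta)$ time. We give a short proof of this theorem, which also removes the $\log\log\frac1\eps$ factor. The search is a single recursion on a fixed grid, and all it does is delete entries from a list of candidate vertical lines. The extensions to higher dimensions and to convex Lipschitz scores follow.
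\end{abstract}

\section{Introduction}

Let $R$ and $B$ be nonempty, possibly overlapping, sets of red and blue points in $\R^2$, and let $X=R\cup B$ have size $m$. For a finite multiset $P$ write $\mu_P(A)=|P\cap A|/|P|$. The \emph{discrepancy} of an axis-aligned rectangle $A$ is $\Phi(A)=|\mu_R(A)-\mu_B(A)|$. More generally, following~\cite{MP18}, we call a score $\Phi$ \emph{linear} if it is the maximum of a constant number of functions $\alpha\mu_R+\beta\mu_B+\gamma$ with $|\alpha|,|\beta|=O(1)$. If $A^*$ maximizes $\Phi$, the task is to output a rectangle $\hat A$ with $\Phi(\hat A)\ge\Phi(A^*)-\eps$.

This task is the inner loop of spatial scan statistics~\cite{Kul97,APV06}. Barbay \etal~\cite{BCNP14} solve it exactly in $O(m^2)$ time. The central theorem of Matheny and Phillips~\cite[Section~5.2 and Appendix~A]{MP18} solves it approximately in $O(m+\frac1{\eps^2}\log\log\frac1\eps\log\frac1\delta)$ time, with failure probability $\delta$.

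Their proof samples the points and rounds the sample to a grid. It builds a tree of slabs with compressed weights and runs two nested recursions on it, maintaining active columns and merged summaries of the inactive ones. This costs a factor $\log\frac1\eps$. To reduce that factor, they resample within a $k$d-tree, build a new grid and tree for each outer subproblem, and compress each slab against the residual error of slabs compressed earlier. We know of no other proof of their bound. Running the exact algorithm on a sample of near-optimal size loses polylogarithmic factors, and later work on quadrants~\cite{JNP25} retains a factor $\log\frac1\eps$.

\paragraph{Our results.}
We prove the theorem, for every linear $\Phi$, with runtime $O(m+\frac1{\eps^2}\log\frac1\delta)$; see Theorem~\ref{thm:main} and Table~\ref{tbl}.

The main simplification is in Section~\ref{sec:rect}. We build one grid and never alter its weights. Suppose the bottom and top of the rectangle are each confined to $h$ consecutive grid lines. Then nearby vertical lines compare in almost the same way for all remaining choices, so we can discard the inferior ones. Allowing this step an error of about $\eps/\sqrt h$ makes both the total error and the total work geometric series.

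Before that, Section~\ref{sec:halve} shrinks a random sample, in linear time, until we can afford to sort it. These two sections form the whole proof, and they use only the textbook facts of Section~\ref{sec:back}. Section~\ref{sec:sdf} then derives the extension to statistical discrepancy functions.

We do not revisit the halfspace bounds of~\cite{MP18}, which were improved in~\cite{MP21}. Nor do we claim optimality: the lower bound in~\cite{MP18} assumes the APSP hypothesis, which has since been refuted~\cite{AV26}.

\begin{table}[t]
\centering
\begin{tabular}{l|c|c}
\hline
 & Known~\cite{MP18} & This paper\\ \hline
Linear, $\R^2$ & $O(m+\eps^{-2}\log\log\frac1\eps)$ & $O(m+\eps^{-2})$\\
Linear, $\R^d$ for $d\ge3$ & $O(m+\eps^{-(2d-2)})$ & same\\
Convex and Lipschitz, $\R^2$ & $O(m+\eps^{-2.5})$ & same\\ \hline
\end{tabular}
\caption{\label{tbl}Time to find an $\eps$-approximate maximum rectangle, for constant $d$ and $\delta$.}
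\end{table}

\paragraph{Relation to earlier work.}
The plan of sampling, rounding to a quantile grid, and searching comes from~\cite{MP18}. The four-way recursion, and the idea of summarizing a stretch of columns by its best prefix, suffix and subinterval, are used in~\cite{BCNP14,MP18}. Candidate lists for pairs of blocks also occur in bounded-difference min-plus products~\cite{BGSV19}. What we add is approximate pruning with a tolerance that depends on the block size.

Random halving along pairs that few ranges separate is a standard device~\cite{MWW93,Cha00}; here it replaces the stratified sample of~\cite{MP18}. Spending more effort on the later halvings is in the spirit of the quantile sketch of Karnin, Lang and Liberty~\cite{KLL16}.

\section{Background on Samples and Random Signs}
\label{sec:back}

We work on a real RAM that draws a random index in constant time. Input coordinates are only compared, and ties are allowed. Throughout, $0<\eps,\delta\le\frac12$. A \emph{rectangle} is a product of two intervals of any type, possibly empty. If a closed rectangle is wanted, one containing the same points of $X$ can be found in $O(m)$ time. A \emph{quadrant} is a set $(-\infty,x]\times(-\infty,y]$. Medians can be found in linear time~\cite{BFPRT73}.

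\paragraph{Samples.}
A multiset $S$ is an \emph{$\eps$-sample} of $P$ if $|\mu_S(A)-\mu_P(A)|\le\eps$ for all rectangles $A$. Errors add when we take a sample of a sample. Since rectangles have VC-dimension $4$, there is an absolute constant $c$ with the following property~\cite{LLS01}.
\begin{itemize}
\item[(F1)] If $n\ge\frac c{\eps^2}\log\frac1\delta$, then $n$ independent uniform draws from $P$ form an $\eps$-sample of $P$ with probability at least $1-\delta$.
\end{itemize}

\paragraph{Random signs.}
Let $\xi_1,\dots,\xi_N\in\{-1,1\}$ be independent and uniform, and let $\lambda>0$. We use the inequalities of Hoeffding~\cite{Hoe63} and L\'evy~\cite[Proposition~2.3]{LT91}.
\begin{itemize}
\item[(F2)] $\Pr\big[|\sum_i\xi_i|>\lambda\big]\le2e^{-\lambda^2/(2N)}$.
\item[(F3)] For vectors $v_1,\dots,v_N$ in a normed space,
\[
\Pr\Big[\max_{\ell\le N}\Big\|\sum_{i\le\ell}\xi_iv_i\Big\|>\lambda\Big]\le2\Pr\Big[\Big\|\sum_{i\le N}\xi_iv_i\Big\|>\lambda\Big].
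\]
\end{itemize}
Applying (F3) once per axis gives a maximal inequality of a classical kind; compare~\cite{Wic69}.

\begin{lemma}
\label{lem:signs}
Fix $p_1,\dots,p_N\in\R^2$. With probability at least $1-8e^{-\lambda^2/(2N)}$, every quadrant $Q$ satisfies $|\sum_{i:\,p_i\in Q}\xi_i|\le\lambda$.
\end{lemma}
\begin{proof}
Number the points from left to right. Let the $j$th entry of $v_i\in\{0,1\}^N$ be $1$ exactly when $p_i$ is no higher than $p_j$. Each nonempty quadrant sum is an entry of some $\sum_{i\le\ell}\xi_iv_i$. By (F3), the failure probability is at most $2\Pr[\|\sum_{i\le N}\xi_iv_i\|_\infty>\lambda]$. The entries of this last vector are partial sums of the signs taken from bottom to top. Now apply (F3) in $\R$, and then (F2).
\end{proof}

\section{Smaller Samples via Halving}
\label{sec:halve}

Sorting the sample of (F1) would cost a logarithmic factor too much, so we first halve it repeatedly.

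\paragraph{One halving step.}
Let $S$ have $n\ge2$ points, where $n$ and a parameter $k$ are powers of two with $k^3\le n$. Rank the points along each axis, breaking ties by index. By repeated median finding, without sorting, split $S$ by rank into $k$ columns of equal size, and also into $k$ rows of equal size. List the points cell by cell, and cut the list into consecutive pairs $(p_i,q_i)$. Draw a sign $\xi_i$ for each pair, and keep $p_i$ if $\xi_i=1$ and $q_i$ otherwise. This takes $O(n\log 2k)$ time.

\begin{lemma}
\label{lem:halve}
With probability at least $1-\delta$, the kept half $S'$ is a $16\sqrt{\frac{\ln(16k^2/\delta)}{nk}}$-sample of $S$.
\end{lemma}
\begin{proof}
For the analysis replace coordinates by ranks. The subset of $S$ in any original rectangle is then a signed sum of at most four quadrants with corners in $\{1,\dots,n\}^2$.

Fix one of the $k^2$ cells. Let $K$ index the pairs that straddle two cells, together with the pairs lying within the row or the column of the fixed cell. Then $|K|\le k^2+n/k\le2n/k$. A quadrant $Q$ with its corner in the fixed cell separates no pair outside $K$, so
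\[
n\big(\mu_{S'}(Q)-\mu_S(Q)\big)=\sum_{i\in K:\,p_i\in Q}\xi_i-\sum_{i\in K:\,q_i\in Q}\xi_i .
\]
Apply Lemma~\ref{lem:signs} to both sums, for each cell, with $\lambda=2\sqrt{(n/k)\ln(16k^2/\delta)}$. The total failure probability is at most $16k^2e^{-\lambda^2k/(4n)}=\delta$. Otherwise every quadrant has error at most $2\lambda/n$, and every rectangle at most $8\lambda/n$.
\end{proof}

\begin{lemma}
\label{lem:sample}
For some $n=\Theta(\frac1{\eps^2}\log\frac1\delta)$, in $O(|P|+n)$ time we can compute a multiset that is an $\eps$-sample of $P$ with probability at least $1-\delta$. Its size depends only on $n$ and is at most $n^{6/7}$.
\end{lemma}
\begin{proof}
Let $n$ be the least power of two above $\frac{c'}{\eps^2}\log\frac1\delta$, for a large constant $c'$. By (F1), $n$ random draws form an $\frac\eps2$-sample except with probability $\delta/2$.

For $t=0,1,\dots$, as long as $2^{7t}\le n$, halve the current $n/2^t$ points using $k=4^t$. The condition on $t$ says exactly that $k^3\le n/2^t$, and once it fails fewer than $n^{6/7}$ points remain. The time is $\sum_tO((t+1)n/2^t)=O(n)$.

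Apply Lemma~\ref{lem:halve} to round $t$, conditioned on the earlier rounds, with failure probability $\delta/2^{t+2}$. Except with probability $\delta/2$, the rounds add error at most
\[
\sum_{t\ge0}16\sqrt{\frac{\ln(2^{5t+6}/\delta)}{2^t\,n}}=O\bigg(\sqrt{\frac{\log(1/\delta)}{n}}\bigg),
\]
which is at most $\eps/2$ when $c'$ is large enough.
\end{proof}

\section{Rectangles}
\label{sec:rect}

We round the samples to a grid, and then search that grid in time proportional to its number of cells.

\subsection{Rounding to a Grid}

Apply Lemma~\ref{lem:sample} to $R$ and to $B$, each with failure probability $\delta/2$. This gives samples $S_R$ and $S_B$ of a common size $s\le n^{6/7}$. Write
\[
\mu(A)=(\mu_R(A),\mu_B(A)),\qquad\tilde\mu(A)=(\mu_{S_R}(A),\mu_{S_B}(A)).
\]
On each axis, sort the $2s$ sample coordinates and mark every $\lceil\eps s\rceil$th one. The axis falls into $O(1/\eps)$ \emph{pieces}: the marked values themselves, and the open gaps that remain. Each gap holds at most $\eps s$ sample coordinates, even when there are ties. A \emph{cell} is a product of two pieces, and a \emph{grid rectangle} is a rectangle that is a union of cells.

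\begin{lemma}
\label{lem:grid}
The grid, with $\tilde\mu$ of each cell, is built in $O(m+\frac1{\eps^2}\log\frac1\delta)$ time. With probability at least $1-\delta$, every rectangle $A$ satisfies $\|\tilde\mu(A)-\mu(A)\|_1\le2\eps$ and has a grid rectangle $A'$ with $\|\tilde\mu(A')-\mu(A)\|_1\le6\eps$.
\end{lemma}
\begin{proof}
Sorting and filling the cells takes $O(n^{6/7}\log n+1/\eps^2)=O(n)$ time. The first inequality is Lemma~\ref{lem:sample}. The two intervals defining $A$ partly cover at most four gaps in total. Trimming these parts leaves a grid rectangle $A'$ and loses at most $4\eps s$ sample points.
\end{proof}

\subsection{Searching the Grid by Pruning}

Consider any grid with real weights on its cells. The \emph{mass} of a set of cells is the sum of their absolute weights, and $M$ is the mass of the whole grid. Pad with empty cells so that the grid lines in each direction are numbered $0,\dots,r-1$, with $r$ a power of two. Two tables of prefix sums, built in $O(r^2)$ time, give the weight and the mass of any grid rectangle in $O(1)$ time.

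For horizontal lines $y\le y'$, let $g_{y,y'}(x)$ be the weight of the cells between them and to the left of the vertical line $x$. For $x\le x'$, the rectangle $[x,x']\times[y,y']$ has weight
\[
g_{y,y'}(x')-g_{y,y'}(x).
\]
Given a sorted list of vertical lines, a \emph{best pair} for a function $g$ is a pair $x\le x'$ in the list that maximizes $g(x')-g(x)$. One scan, tracking the minimum of $g$ so far, finds such a pair.

A \emph{block} is a dyadic interval $I\subseteq\{0,\dots,r-1\}$ of horizontal lines. Its \emph{slab} consists of the cells between its first and last line, and has mass $M_I$. The slabs of the $r/h$ blocks of size $h$ are disjoint.

\paragraph{The recursion.}
The procedure $\textsc{Search}(I,J,C)$ takes two blocks of the same size $h$ with $\min I\le\min J$, and a sorted list $C$ of vertical lines. It looks for a rectangle with bottom in $I$, top in $J$, and sides in $C$. Put
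\[
g=g_{\min I,\min J}\qquad\text{and}\qquad\eta_h=\frac{\eps}{5\sqrt h}.
\]
\begin{enumerate}
\item If $h=1$, report the rectangle given by a best pair for $g$ in $C$, and return.
\item Cut $C$ greedily, from the left, into maximal \emph{runs} such that the union of the two slabs has mass at most $\eta_h$ between the first and last line of each run.
\item From each run keep a minimizer of $g$, a maximizer of $g$, and a best pair for $g$. Let $C'$ be the sorted list of kept lines.
\item Call $\textsc{Search}(I',J',C')$ for all halves $I'$ of $I$ and $J'$ of $J$ with $\min I'\le\min J'$.
\end{enumerate}
We start with $I=J=C=\{0,\dots,r-1\}$ and output the heaviest rectangle reported.

\begin{lemma}
\label{lem:search}
In $O(r^2+rM/\eps)$ time, the recursion finds a grid rectangle whose weight is within $\eps$ of the maximum.
\end{lemma}
\begin{proof}
\emph{Error.} Let $y\le y'$ be the bottom and top of a heaviest rectangle, and follow the chain of calls with $y\in I$ and $y'\in J$. In such a call with $h\ge2$, write $g_{y,y'}=g+e$. The rows counted by exactly one of $g_{y,y'}$ and $g$ lie in the two slabs. Hence $e$ varies by at most $\eta_h$ on each run.

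For any $x\le x'$ in $C$ there are $z\le z'$ in $C'$, in the runs of $x$ and $x'$ respectively, with
\[
g(z')-g(z)\ge g(x')-g(x).
\]
Indeed, if the two runs coincide, take the best pair of that run. Otherwise take the minimizer of the first and the maximizer of the second. Adding $e$ back gives
\[
g_{y,y'}(z')-g_{y,y'}(z)\ge g_{y,y'}(x')-g_{y,y'}(x)-2\eta_h .
\]
The last call of the chain has $g=g_{y,y'}$ and loses nothing. So the total loss is at most
\[
\sum_{h=2,4,8,\dots}2\eta_h=\frac{2\eps}{5(\sqrt2-1)}<\eps .
\]

\emph{Time.} A call does $O(|C|)$ work of its own, and each list $C'$ is passed to at most four calls. It therefore suffices to bound the total length of the lists $C'$. By maximality, the two slabs have mass more than $\eta_h$ between the first lines of consecutive runs. Thus a call has at most $1+(M_I+M_J)/\eta_h$ runs, and it keeps at most four lines from each. No pair $(I,J)$ is visited twice, so the lists produced at size $h$ have total length at most
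\[
4\sum_{I,J}\Big(1+\frac{M_I+M_J}{\eta_h}\Big)\le4\Big(\frac rh\Big)^2+8\cdot\frac rh\cdot\frac M{\eta_h}=\frac{4r^2}{h^2}+\frac{40\,rM}{\eps\sqrt h}.
\]
Summing over $h=2,4,8,\dots$ gives $O(r^2+rM/\eps)$.
\end{proof}

\subsection{Combining the Steps}

\begin{theorem}
\label{thm:main}
Let $X=R\cup B\subset\R^2$ have $m$ points, and let $\Phi$ be linear, with maximum rectangle $A^*$. In $O(m+\frac1{\eps^2}\log\frac1\delta)$ time we can compute a rectangle $\hat A$ that, with probability at least $1-\delta$, satisfies $\Phi(\hat A)\ge\Phi(A^*)-\eps$.
\end{theorem}
\begin{proof}
First let $\Phi(A)=\langle u,\mu(A)\rangle$ with $\|u\|_\infty\le1$. Build the grid of Lemma~\ref{lem:grid}, and weight its cells by $\langle u,\tilde\mu(\cdot)\rangle$. Then $M\le2$ and $r=O(1/\eps)$, so Lemma~\ref{lem:search} returns a grid rectangle $\hat A$ in $O(1/\eps^2)$ time. On the event of Lemma~\ref{lem:grid}, let $A'$ be the grid rectangle for $A^*$. Then
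\[
\Phi(\hat A)\ge\langle u,\tilde\mu(\hat A)\rangle-2\eps\ge\langle u,\tilde\mu(A')\rangle-3\eps\ge\Phi(A^*)-9\eps .
\]
A general linear $\Phi$ is the maximum of $O(1)$ such functions, up to bounded factors and additive constants. Search the same grid once for each, evaluate the results on $X$ in $O(m)$ time, and return the best. Dividing $\eps$ by a constant finishes the proof.
\end{proof}

\paragraph{Higher dimensions.}
The same argument applies in $\R^d$ for constant $d\ge2$. Lemma~\ref{lem:signs} holds with $2^{d+1}$ in place of $8$, by one use of (F3) per axis. In Lemma~\ref{lem:halve} we require $k^{d+1}\le n$. There are then $k^d$ cells and $|K|\le dn/k$, so the error is still $O(\sqrt{\log(k/\delta)/(nk)})$. Lemma~\ref{lem:sample} ends with at most $n^{1-1/(2d+3)}$ points, and rounding to the grid trims at most $2d$ gaps.

There are $O(1/\eps^{2d-4})$ choices of grid intervals on the last $d-2$ axes. For each, prefix sums give a planar grid of mass at most $2$ in $O(1/\eps^2)$ time, and we apply Lemma~\ref{lem:search} to it. The total time is $O(m+\frac1{\eps^{2d-2}}+\frac1{\eps^2}\log\frac1\delta)$.

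\section{Statistical Discrepancy Functions}
\label{sec:sdf}

Now let $\Phi(A)=\phi(\mu(A))$, where $\phi:\R^2\to\R$ is convex, is $\tau$-Lipschitz in the $\ell_1$ norm for a constant $\tau$, and can be evaluated in constant time. (Kulldorff's statistic~\cite{Kul97} is Lipschitz only away from the boundary of $[0,1]^2$, and~\cite{MP18} restricts it to a smaller square. A convex Lipschitz function on a square extends to one on the plane.)

We reduce to linear functions by bisecting directions, as in~\cite{MP18} and in the sandwich algorithm~\cite{Rot92}. The analysis below allows for the additive error of each search. Let $Z\subset[0,1]^2$ be the set of values of $\tilde\mu$ on grid rectangles.

\begin{lemma}
\label{lem:dirs}
With $O(1/\sqrt\eps)$ uses of Lemma~\ref{lem:search} we can find $Z'\subseteq Z$, with the corresponding rectangles, such that $\max_{p\in Z'}\langle u,p\rangle\ge\max_{p\in Z}\langle u,p\rangle-2\eps\|u\|_\infty$ for all $u\in\R^2$.
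\end{lemma}
\begin{proof}
By scaling assume $\|u\|_\infty=1$. We treat $u=(1,t)$ for $t\in[-1,1]$; the other three sides of the square are alike. Each $p\in Z$ defines a line $t\mapsto p_1+tp_2$ with slope in $[0,1]$. Let $f:\R\to\R$ be the upper envelope of these lines. A search at $t=a$ returns one such line $L_a$, of slope $\sigma_a$, with $L_a(a)\ge f(a)-\eps$. Starting from $[-1,1]$, search at both ends of an interval $[a,b]$, and bisect it if $(b-a)(\sigma_b-\sigma_a)>3\eps$.

Suppose $[a,b]$ is not bisected, and $t=(1-\theta)a+\theta b$ with $\theta\in[0,1]$. By convexity of $f$,
\begin{align*}
(1-\theta)L_a(t)+\theta L_b(t)&=(1-\theta)L_a(a)+\theta L_b(b)-\theta(1-\theta)(b-a)(\sigma_b-\sigma_a)\\
&\ge f(t)-\eps-\tfrac34\eps .
\end{align*}
So one of the two lines is within $2\eps$ of $f$ at $t$.

To count bisections, fix a length $\ell=b-a$ and put $D(t)=f(t+\ell)-f(t)$. This function is nondecreasing, with values in $[0,\ell]$. Since $L_a,L_b\le f$, we have $\ell\sigma_b\le D(b)+\eps$ and $\ell\sigma_a\ge D(a-\ell)-\eps$. A bisected interval therefore has $D(a+\ell)-D(a-\ell)>\eps$. Over all $2/\ell$ dyadic intervals of length $\ell$, these nonnegative differences telescope to at most $2\ell$. Hence at most $\min\{2/\ell,\,2\ell/\eps\}$ of the intervals are bisected. The sum over $\ell=2,1,\frac12,\dots$ is $O(1/\sqrt\eps)$.
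\end{proof}

\begin{theorem}
For $\Phi$ as above, with maximum rectangle $A^*$, in $O(m+\frac1{\eps^{2.5}}+\frac1{\eps^2}\log\frac1\delta)$ time we can compute a rectangle $\hat A$ that, with probability at least $1-\delta$, satisfies $\Phi(\hat A)\ge\Phi(A^*)-\eps$.
\end{theorem}
\begin{proof}
Build the grid once, and return the rectangle $\hat A$ whose point in $Z'$ maximizes $\phi$. Let $A'$ be the grid rectangle for $A^*$ from Lemma~\ref{lem:grid}, and let $u$ be a subgradient of $\phi$ at $\tilde\mu(A')$, so that $\|u\|_\infty\le\tau$. By Lemma~\ref{lem:dirs}, some $p\in Z'$ has
\[
\phi(p)-\phi(\tilde\mu(A'))\ge\langle u,p-\tilde\mu(A')\rangle\ge-2\tau\eps .
\]
The two bounds of Lemma~\ref{lem:grid} now give $\Phi(\hat A)\ge\Phi(A^*)-10\tau\eps$, and we rescale $\eps$.
\end{proof}

\end{document}
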